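\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lema}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem*{repmain}{Theorem \ref{thm:main}}
\newtheorem*{repflat}{Theorem \ref{thm:flat}}
\newtheorem*{repcounter}{Corollary \ref{cor:counter}}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\mathbf e}
\newcommand{\exampleend}{\hfill\ensuremath{\diamondsuit}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Tors}{Tors}

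\title{Relative field theories with anomalies of infinite order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to finite order, which invertible topological twists admit a nonzero relative field theory with finite-dimensional state spaces. We treat oriented manifolds of any dimension with a compact connected symmetry group. The twist defined by a characteristic class $\eta$ has a power with this property if and only if $\eta$ is rational modulo products of three characteristic classes. In particular, twists of infinite order occur from dimension five on. The conjecture of C\'ordova, Freed and Teleman that this cannot happen is therefore false for unextended theories valued in super vector spaces. The examples are built from a topological field theory, defined in every dimension, whose partition function is supported on rational homology spheres.
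\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Many field theories assign to a closed manifold a vector in a line which varies with the manifold, in place of a number. Stolz--Teichner \cite{ST} and Freed--Teleman \cite{FT14} describe such a theory as a morphism $\mathbf 1\to T$ from the trivial theory to a once-categorified theory $T$, the \emph{twist}. Johnson-Freyd and Scheimbauer \cite{JFS} defined these morphisms for higher categories. Scheimbauer and Stempfhuber \cite{SS} compared the possible variants by means of adjunctibility, and concluded that the morphism should be an oplax natural transformation.

With the definition settled, the first question is one of existence: \emph{which twists admit a nonzero relative topological field theory?} For three-dimensional semisimple bulk theories, the corresponding question about boundary theories is answered in \cite{FT21}. When $T$ is invertible, one is asking which anomalies can be carried by a topological theory.

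Here the expected answer has its origin in the theorem of Anderson--Moore \cite{AM} and Vafa \cite{Vafa} that the central charge of a rational conformal field theory is a rational number. C\'ordova, Freed and Teleman \cite{CFT} conjectured that, in any dimension, an invertible field theory which admits a projectively topological boundary theory has finite order. They proved special cases by evaluating the theory on families of manifolds. For twists which are known to have finite order, there are obstructions and constructions in \cite{CO,DYY}, among other places.

In this article we find exactly how much of the conjecture holds for topological twists and finite-dimensional super state spaces. The linear and quadratic terms of the anomaly must be rational. All higher terms can be chosen freely.

\section*{Overview of the results}

Let $G$ be a compact connected Lie group, possibly trivial. We consider oriented manifolds with principal $G$-bundles. Let
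\[
\mathcal R=H^*(BSO\times BG;\C)
\]
be the ring of their characteristic classes, $\mathcal R_\Q$ its rational subring, and $I\subset\mathcal R$ the ideal of classes of positive degree. A class $\eta\in\mathcal R^{n+1}$ defines an invertible topological theory $T_\eta$ with partition function $\exp(2\pi i\int\eta)$. It has finite order precisely when $\eta$ is rational. Every $\C^\times$-valued bordism invariant has a power of this form.

\begin{repmain}
Let $n\ge2$ and $\eta\in\mathcal R^{n+1}$. Some positive power of $T_\eta$ admits a nonzero $n$-dimensional relative field theory if and only if $\eta\in\mathcal R_\Q+I^3$. If $\eta\in I^3$, then $T_\eta$ itself admits one, and it has nonzero partition function on the sphere.
\end{repmain}

\begin{repcounter}
For every $\theta\in\C$ there are nonzero relative field theories
\begin{enumerate}
\item in dimension $5$, for $G=U(1)$, with twist $\exp(2\pi i\theta\int c_1^3)$;
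\item in dimension $11$, for trivial $G$, with twist $\exp(2\pi i\theta\int p_1^3)$.
\end{enumerate}
These twists have infinite order when $\theta\notin\Q$. For $n\le4$, and for $n\le10$ if $G$ is semisimple or trivial, every twist $T_\eta$ with a nonzero relative theory has finite order.
\end{repcounter}

The idea behind the examples is as follows. A Chern--Simons term with non-quantized level makes sense on a manifold whose characteristic classes vanish rationally. These manifolds are not closed under gluing. We repair this by multiplying with a field theory which vanishes whenever gluing creates a new cohomology class. Most of the work goes into showing that such a theory exists.

\begin{repflat}
For every $n\geq 2$ there is an $n$-dimensional oriented topological field theory $Z_\flat$, valued in finite-dimensional super vector spaces, with the following properties.
\begin{enumerate}
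\item All its state spaces are nonzero.
\item If a bordism $W$ carries a nonzero class in $H^j(W;\Q)$, $0<j<n$, which restricts to zero on $\partial W$, then $Z_\flat(W)=0$.
\item For a closed connected $M$, the number $Z_\flat(M)$ is $|\Tors H^*(M;\Z)|^2$ if $M$ is a rational homology sphere, and zero otherwise.
\end{enumerate}
\end{repflat}

The closest precursors of $Z_\flat$ are three-dimensional. They are the theory of Frohman--Nicas \cite{FN}, studied further by Donaldson \cite{Don} and Kerler \cite{Ker}, which takes the cohomology of the Jacobian of a connected surface, and Rozansky--Witten theory with a torus as target \cite{RW}. We form a torus from the cohomology in all degrees at once. The resulting operators compose correctly only up to a rational factor. We cancel this factor with sums over torsion classes, in the manner of finite gauge theory \cite{FQ}.

The necessity of the condition in Theorem~\ref{thm:main} comes from a determinant argument in families, as in \cite{Vafa,CFT}. What has to be added is a supply of bundles over surfaces which detects every linear and quadratic characteristic number, and on whose fibres no nonzero theory can vanish.

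\section*{What the results do and do not say}

Our relative theories are oplax transformations in the bicategorical setting of \cite{ST}. They assign data to manifolds of dimension $n-1$ and $n$. The examples are not reflection positive, and we do not claim that they extend to higher codimension. So they refute the conjecture of \cite{CFT} for this class of theories, and not a version with positivity or full locality as an added hypothesis. Indeed, for twists without gravitational terms, finite order is forced as soon as the partition function of the $n$-torus is nonzero (Proposition~\ref{prop:torus}). We do not consider twists which are not topological, and we do not determine the least power needed in Theorem~\ref{thm:main}.

\section*{Overview of the article}

Section~\ref{sec:twists} contains the definitions, two general lemmas, and the main theorem with its consequences. The theory $Z_\flat$ is constructed in Section~\ref{sec:flat}. In Section~\ref{sec:cubic} we couple it to Chern--Simons terms, which gives the existence part of the main theorem. The converse is proved in Section~\ref{sec:rational}. Section~\ref{sec:torus} shows that the vanishing of superdimensions in our examples cannot be avoided.

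\section{Twists and relative field theories}\label{sec:twists}

Throughout, $n\ge2$, and manifolds are smooth, compact and oriented. A bordism $W\colon Y_0\to Y_1$ has dimension $n$ and oriented boundary $Y_1\sqcup-Y_0$. We write $\e(t)=\exp(2\pi it)$.

\subsection{Definitions}

\begin{defi}
A \emph{field} on a manifold $M$ consists of a principal $G$-bundle with connection and a linear connection on $TM$. On a bordism we require fields to be \emph{cylindrical}, that is, pulled back from the boundary along a collar. A \emph{deformation} of fields on a bordism $W$ consists of connections on the pullbacks of the two bundles to $[0,1]\times W$ which, over the collar, are pulled back from $W$.
\end{defi}

The ring $\mathcal R_\Q$ is polynomial. As generators we take the Hirzebruch classes $L_1,L_2,\dots$ and homogeneous generators $z_1,\dots,z_r$ of $H^*(BG;\Q)$. All of them have even degree, so $\mathcal R^{n+1}=0$ unless $n$ is odd. Given a field or a deformation, Chern--Weil theory turns elements of $\mathcal R$ into closed complex differential forms, compatibly with products. We denote a class and its form by the same letter.

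\begin{defi}\label{def:twisted}
Let $\eta\in\mathcal R^{n+1}$. A \emph{field theory relative to $T_\eta$}, or \emph{$\eta$-twisted theory}, assigns a finite-dimensional super vector space $Z(Y)$ to each closed $(n-1)$-manifold $Y$ with a field. It assigns an even linear map $Z(W)\colon Z(Y_0)\to Z(Y_1)$ to each bordism with a field. We impose two conditions.
\begin{enumerate}
\item $Z$ is a symmetric monoidal functor. Thus $Z(W)$ depends only on the isomorphism class of $W$ relative to its boundary, gluing goes to composition, product cylinders go to identities, and disjoint unions go to tensor products.
\item If a deformation on $W$ joins the field $\Phi_0$ to the field $\Phi_1$, then
\begin{equation}\label{eq:anomaly}
Z(W,\Phi_1)=\e\Big(\int_{[0,1]\times W}\eta\Big)\,Z(W,\Phi_0).
\end{equation}
\end{enumerate}
The theory is \emph{nonzero} if $Z(Y)\ne0$ for some nonempty $Y$.
\end{defi}

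\begin{rema}
This is the notion of \cite{ST,JFS,SS}, written out for the present twist. Take the bordism bicategory whose $2$-morphisms are isomorphisms combined with homotopy classes of deformations. The twist $T_\eta$ maps it to the Morita bicategory of superalgebras. It sends objects and $1$-morphisms to $\C$, and sends a deformation to the scalar in \eqref{eq:anomaly}. Definition~\ref{def:twisted} describes a symmetric monoidal oplax transformation $\mathbf 1\Rightarrow T_\eta$.

The connections enter only through that scalar, so $Z$ is projectively topological. If $M=\partial N$ and the field extends over $N$, then $\e(-\int_N\eta)\,Z(M)$ does not depend on the connections. In this way $Z$ is a topological boundary theory for the $(n+1)$-dimensional invertible theory $T_\eta$.
\end{rema}

\begin{rema}\label{rem:order}
The group $\Omega^{SO}_{n+1}(BG)$ is finitely generated, and characteristic numbers identify its rationalization with the dual of $\mathcal R^{n+1}_\Q$. Hence $T_\eta$ has finite order if and only if $\eta\in\mathcal R_\Q$. Every character $\Omega^{SO}_{n+1}(BG)\to\C^\times$ has a power which is trivial on torsion, and this power is $\e(\int\eta)$ for some $\eta$. Up to finite order, nothing is lost by considering only the twists $T_\eta$. Note that $T_\eta^{\otimes N}=T_{N\eta}$.
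\end{rema}

\begin{exam}\label{ex:CS}
If $\eta$ lifts to integral cohomology, then classical Chern--Simons theory is an $\eta$-twisted theory with one-dimensional state spaces \cite{Fre,HS}. \exampleend
\end{exam}

\subsection{Two general lemmas}

Embedding a hypersurface in a small ball to factor a bordism, as in the next proof, is a standard device; see for instance \cite{GR}.

\begin{lema}\label{lem:nonzero}
Let $Z$ be a nonzero $\eta$-twisted theory. Let $Y$ be a closed connected $(n-1)$-manifold which embeds in $\R^n$, equipped with a field whose $G$-bundle is trivial. Then $Z(Y)\neq0$.
\end{lema}

\begin{proof}
Choose a nonempty $Y'$ with $Z(Y')\ne0$. Embed $Y$ in a small ball in the interior of $Y'\times[0,1]$. After a reflection if necessary, $Y$ is the oriented boundary of a compact region $V$ in this ball. Connections form an affine space, so we may deform the product field until it is cylindrical near $Y$ and restricts to the given field there. By \eqref{eq:anomaly} the resulting operator is a nonzero multiple of $\id_{Z(Y')}$.

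Cutting along $Y$ writes the cylinder as the composite of
\[
(Y'\times[0,1])\sqcup V\colon Y'\to Y'\sqcup Y
\]
with a bordism $Y'\sqcup Y\to Y'$. So this nonzero operator factors through $Z(Y')\otimes Z(Y)$.
\end{proof}

\begin{lema}\label{lem:det}
Let $Z$ be an $\eta$-twisted theory. Let $E\to\Sigma$ be a smooth bundle of closed $(n-1)$-manifolds over a closed connected surface, with a principal $G$-bundle on $E$. Choose connections on this bundle and on the vertical tangent bundle. If $Z(Y)\neq0$ for a fibre $Y$, then $\int_E\eta\in\Q$.
\end{lema}

\begin{proof}
Since $T\Sigma$ is stably trivial, the vertical tangent bundle and $TE$ have the same Pontryagin classes. Let $a$ be a smooth loop in $\Sigma$, based at the point under $Y$ and constant near its ends. Pulling back $E$ along $a$ gives a bordism $Y\to Y$ with a field, and so an operator $Z(a)$ on $Z(Y)$. A based homotopy of loops gives a deformation. It multiplies $Z(a)$ by $\e$ of the integral of $\eta$ over the pullback of $E$ to the square.

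The loop $a^{-1}a$ has a nullhomotopy which factors through an interval, so this integral vanishes for it. Hence $Z(a^{-1})=Z(a)^{-1}$. Now take standard generators $a_k,b_k$ of $\pi_1\Sigma$. The product of their commutators has a nullhomotopy which covers $\Sigma$ with degree one. Therefore
\[
\prod_k\,[Z(a_k),Z(b_k)]=\e\Big(\pm\int_E\eta\Big)\id_{Z(Y)} .
\]
Take the ordinary determinant on the underlying vector space of $Z(Y)$. This shows that $\dim Z(Y)\cdot\int_E\eta$ is an integer.
\end{proof}

\subsection{The main theorem}

\begin{theo}\label{thm:main}
Let $n\ge2$ and $\eta\in\mathcal R^{n+1}$. Some positive power of $T_\eta$ admits a nonzero $n$-dimensional relative field theory if and only if $\eta\in\mathcal R_\Q+I^3$. If $\eta\in I^3$, then $T_\eta$ itself admits one, and it has nonzero partition function on the sphere.
\end{theo}

The proof is completed at the end of Section~\ref{sec:rational}. We first note what it says about the conjecture of \cite{CFT}.

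\begin{coro}\label{cor:counter}
For every $\theta\in\C$ there are nonzero relative field theories
\begin{enumerate}
\item in dimension $5$, for $G=U(1)$, with twist $\exp(2\pi i\theta\int c_1^3)$;
\item in dimension $11$, for trivial $G$, with twist $\exp(2\pi i\theta\int p_1^3)$.
\end{enumerate}
These twists have infinite order when $\theta\notin\Q$. For $n\le4$, and for $n\le10$ if $G$ is semisimple or trivial, every twist $T_\eta$ with a nonzero relative theory has finite order.
\end{coro}

\begin{proof}
The classes $\theta c_1^3$ and $\theta p_1^3$ lie in $I^3$, and Remark~\ref{rem:order} gives their orders. The ideal $I^3$ vanishes in degrees below $6$. If $G$ is semisimple or trivial, then $H^2(BG;\Q)=0$ and $I^3$ vanishes in degrees below $12$.
\end{proof}

\section{A field theory supported on rational homology spheres}\label{sec:flat}

No fields appear in this section. A topological field theory is a symmetric monoidal functor from the usual oriented bordism category to finite-dimensional super vector spaces.

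\begin{theo}\label{thm:flat}
For every $n\geq 2$ there is an $n$-dimensional oriented topological field theory $Z_\flat$, valued in finite-dimensional super vector spaces, with the following properties.
\begin{enumerate}
\item All its state spaces are nonzero.
\item If a bordism $W$ carries a nonzero class in $H^j(W;\Q)$, $0<j<n$, which restricts to zero on $\partial W$, then $Z_\flat(W)=0$.
\item For a closed connected $M$, the number $Z_\flat(M)$ is $|\Tors H^*(M;\Z)|^2$ if $M$ is a rational homology sphere, and zero otherwise.
\end{enumerate}
\end{theo}

We first construct a theory $Z_0$ which satisfies (1) and (2) and vanishes on all nonempty closed manifolds. We then modify it to obtain (3).

\subsection{Transparent bordisms}

\begin{defi}
A bordism $W$ is \emph{transparent} if the restriction $H^*(W;\Q)\to H^*(\partial W;\Q)$ is injective.
\end{defi}

Cylinders and discs are transparent. Nonempty closed manifolds are not. For the rest of this section, $W\colon Y_0\to Y_1$ denotes the composite of $W_1\colon Y_0\to Y$ and $W_2\colon Y\to Y_1$. We write
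\[
d\colon H^*(W_1)\oplus H^*(W_2)\longrightarrow H^*(Y),\qquad d(u_1,u_2)=u_1|_Y-u_2|_Y,
\]
for the Mayer--Vietoris map, with whichever coefficients are in use.

\begin{lema}\label{lem:transparent}
The composite $W$ is transparent if and only if $W_1$ and $W_2$ are transparent and $d$ is rationally surjective.
\end{lema}

\begin{proof}
We use rational coefficients. Suppose that $W$ is transparent. Classes in the image of the connecting map $H^{*-1}(Y)\to H^*(W)$ vanish on $W_1$ and $W_2$, and hence on $\partial W$. So the connecting map is zero and $d$ is surjective. A class on $W_1$ which vanishes on $\partial W_1$ extends to a class on $W$ which vanishes on $W_2$. This extension vanishes on $\partial W$, so it is zero. The same argument applies to $W_2$.

Conversely, assume the three conditions, and let $u\in H^*(W)$ vanish on $\partial W$. For $v\in H^*(W_1)$, the product $uv$ evaluates to zero on the fundamental class of $\partial W_1$. Since $u$ vanishes on $Y_0$, we get $\langle uv,[Y]\rangle=0$. The same holds for $v\in H^*(W_2)$. As $d$ is surjective, Poincar\'e duality on $Y$ gives $u|_Y=0$. By transparency, $u$ then vanishes on $W_1$ and on $W_2$. So $u$ lies in the image of the connecting map, which is zero.
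\end{proof}

\subsection{Tori and torsion}

For a compact manifold $M$, set
\[
F(M)=\Tors H^*(M;\Z),\qquad t(M)=|F(M)|,\qquad \Lambda(M)=H^*(M;\Z)/F(M).
\]
Here we take the direct sum over all degrees and forget the grading. Let $\mathbb E=\C/\Z[i]$, and define the compact complex torus
\[
J(M)=\Lambda(M)\otimes_\Z\mathbb E .
\]
Maps of manifolds induce homomorphisms of these tori. Complex tori have even dimension and canonical orientations. So pushforward in cohomology is an even map, and it commutes with cross products without signs.

For a bordism $W\colon Y_0\to Y_1$, let $r_k\colon J(W)\to J(Y_k)$ be the restrictions. Define
\begin{align*}
P(W)&=(r_1)_*r_0^*\colon H^*(J(Y_0);\C)\longrightarrow H^*(J(Y_1);\C),\\
Q(W)&\colon\C[F(Y_0)]\longrightarrow\C[F(Y_1)],\qquad
[a]\longmapsto\sum_{u\in F(W),\ u|_{Y_0}=a}\big[u|_{Y_1}\big].
\end{align*}
We grade $H^*(J(Y);\C)$ by the parity of the degree, and take $\C[F(Y)]$ to be even. Both $P$ and $Q$ send cylinders to identities. Both send disjoint unions to tensor products, compatibly with the symmetry. They preserve composition only up to scalars, which we now compute.

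\begin{prop}\label{prop:compose}
If $W$ is not transparent, then $P(W)=0$ and $P(W_2)P(W_1)=0$. If $W$ is transparent, let $c$ be the order of the cokernel of $d$ with integer coefficients. Then $c$ is finite, and
\begin{align}
Q(W_2)Q(W_1)&=c^{-1}\,Q(W),\label{eq:Q}\\
P(W_2)P(W_1)&=c^{4}\left(\frac{t(W_1)\,t(W_2)}{t(W)\,t(Y)}\right)^{2}P(W).\label{eq:P}
\end{align}
\end{prop}

\begin{proof}
The operator $P(W)$ is the correspondence given by the homology class $(r_0,r_1)_*[J(W)]$ in $J(Y_0)\times J(Y_1)$. If $W$ is not transparent, then $(r_0,r_1)$ factors through a torus of smaller dimension, and this class is zero.

Let $d_J\colon J(W_1)\times J(W_2)\to J(Y)$ be induced by $d$. Let $\rho_k\colon J(W_1)\times J(W_2)\to J(Y_k)$ be the two outer restrictions. Write $\mu$ for the cohomology class of a point in $J(Y)$. The class of the diagonal of $J(Y)$ is the pullback of $\mu$ under the difference map. Hence
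\begin{equation}\label{eq:PP}
P(W_2)P(W_1)\,x=(\rho_1)_*\big(\rho_0^*x\cup d_J^*\mu\big).
\end{equation}
If $d$ is not rationally surjective, then $d_J$ misses a point and $d_J^*\mu=0$. Together with Lemma~\ref{lem:transparent}, this proves the first assertion.

Now let $W$ be transparent. By Lemma~\ref{lem:transparent}, the integral cokernel $C$ of $d$ is finite. The Mayer--Vietoris sequence gives an exact sequence
\begin{equation}\label{eq:MV}
0\longrightarrow C\longrightarrow H^*(W;\Z)\longrightarrow\ker d\longrightarrow0 .
\end{equation}
Let $d_F$ and $d_\Lambda$ be the maps induced by $d$ on torsion subgroups and on lattices. The torsion subgroup of $\ker d$ is
\[
\ker d_F=F(W_1)\times_{F(Y)}F(W_2).
\]
Since $C$ is finite, \eqref{eq:MV} shows that $F(W)\to\ker d_F$ is surjective with kernel $C$. The operator $Q(W_2)Q(W_1)$ is a sum over $\ker d_F$, and $Q(W)$ is the corresponding sum over $F(W)$. This proves \eqref{eq:Q}. It also gives
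\begin{equation}\label{eq:coker}
|\coker d_F|=\frac{t(Y)\,|\ker d_F|}{t(W_1)\,t(W_2)}=\frac{t(Y)\,t(W)}{c\;t(W_1)\,t(W_2)} .
\end{equation}

Put $K=\ker d_\Lambda$ and $l=|\coker d_\Lambda|$. By \eqref{eq:MV}, the lattice $\Lambda(W)$ embeds in $K$, and its image is the image of $\ker d$. Let $m$ be its index. The map $d_J$ is a submersion, so $d_J^*\mu$ is Poincar\'e dual to $\ker d_J$. This kernel has identity component $K\otimes\mathbb E$. Its group of components is $\operatorname{Tor}(\coker d_\Lambda,\mathbb E)$, which has order $l^2$. The components are translates of one another, and hence homologous. The map $J(W)\to K\otimes\mathbb E$ is a covering of degree $m^2$. So \eqref{eq:PP} becomes
\[
P(W_2)P(W_1)=(l/m)^2\,P(W).
\]
Finally, the snake lemma for $d_F$, $d$ and $d_\Lambda$ gives an exact sequence
\[
0\longrightarrow K/\Lambda(W)\longrightarrow\coker d_F\longrightarrow C\longrightarrow\coker d_\Lambda\longrightarrow0 .
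\]
Thus $l/m=c/|\coker d_F|$. Substituting \eqref{eq:coker} yields \eqref{eq:P}.
\end{proof}

The factor $c$ depends on the decomposition of $W$. It appears in \eqref{eq:Q} and \eqref{eq:P} with exponents of opposite signs, so it can be cancelled. Define
\begin{equation}\label{eq:Z0}
\begin{aligned}
Z_0(Y)&=H^*(J(Y);\C)\otimes\C[F(Y)]^{\otimes4},\\
Z_0(W)&=\left(\frac{t(Y_1)}{t(W)}\right)^{2}P(W)\otimes Q(W)^{\otimes4}.
\end{aligned}
\end{equation}

\begin{coro}\label{cor:Z0}
The assignment $Z_0$ is a topological field theory. Its state spaces are nonzero, and it vanishes on every bordism which is not transparent.
\end{coro}

\begin{proof}
Only composition remains to be checked. If $W$ is not transparent, then $Z_0(W)$ and $Z_0(W_2)Z_0(W_1)$ both vanish by Proposition~\ref{prop:compose}. If $W$ is transparent, then $Z_0(W_2)Z_0(W_1)$ is $P(W)\otimes Q(W)^{\otimes4}$ multiplied by
\[
\left(\frac{t(Y)\,t(Y_1)}{t(W_1)\,t(W_2)}\right)^{2}\cdot c^{4}\left(\frac{t(W_1)\,t(W_2)}{t(W)\,t(Y)}\right)^{2}\cdot c^{-4}
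=\left(\frac{t(Y_1)}{t(W)}\right)^{2}.\qedhere
\]
\end{proof}

\subsection{Closed manifolds}

As in any oriented theory, the even part $\mathcal A$ of $Z_0(S^{n-1})$ is a commutative algebra. An element of $\mathcal A$ can be \emph{inserted} into a component of a bordism, by removing a ball and evaluating on that element at the new boundary sphere. The result does not depend on the ball, because oriented embeddings of a ball in a connected manifold are isotopic. Inserting two elements into one component is the same as inserting their product.

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
Let $\varepsilon=Z_0(D^n)\colon Z_0(S^{n-1})\to\C$. We have $J(S^{n-1})=\mathbb E\times\mathbb E$, and $\varepsilon$ is integration over the factor which comes from $H^0$. So $\varepsilon$ is nonzero on $\mathcal A$. The units are Zariski dense in $\mathcal A$, so we can choose a unit $u$ with $\varepsilon(u)=1$.

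For a connected bordism $V$, let $k(V)$ be $1$ minus the number of its outgoing boundary components. Set $Z_\flat(Y)=Z_0(Y)$. Define $Z_\flat(W)$ by inserting $u^{k(V)}$ into each component $V$ of $W$. This respects disjoint unions. It also respects cylinders, for which $k=0$.

Suppose that $W$ carries a nonzero class of degree $0<j<n$ which vanishes on $\partial W$. Remove some balls from the interior of $W$. The class remains nonzero, since $j<n$. It vanishes on the new boundary spheres, since it extends over the balls and $j>0$. By Corollary~\ref{cor:Z0}, $Z_0(W)$ is therefore zero with any insertions whatever. This proves (2).

To check composition we may assume that $W$ is connected. Let $\Gamma$ be the graph whose vertices are the components of $W_1$ and $W_2$, and whose edges are the components of $Y$. If $\Gamma$ is a tree, then it has one more vertex than it has edges. In that case $k(W)$ is the sum of $k(V)$ over the vertices $V$, and so $Z_\flat(W)=Z_\flat(W_2)Z_\flat(W_1)$.

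Suppose instead that $\Gamma$ has a cycle. Consider the map $W\to\Gamma$ which projects a collar of each component of $Y$ onto its edge and collapses everything else to the vertices. It has a section up to homotopy, and it is locally constant on $\partial W$. So it gives a nonzero class in $H^1(W;\Q)$ which vanishes on $\partial W$. Both $Z_\flat(W)$ and $Z_\flat(W_2)Z_\flat(W_1)$ are values of $Z_0$ on $W$ with insertions, so both are zero. Hence $Z_\flat$ is a field theory, and (1) is clear.

Finally, let $M$ be closed and connected. If it is not a rational homology sphere, then $Z_\flat(M)=0$ by (2). Otherwise let $M^\circ\colon S^{n-1}\to\emptyset$ be the complement of an open ball. Then $J(M^\circ)=J(D^n)$, with the same map to $J(S^{n-1})$, and $F(M^\circ)=F(M)$. So $P(M^\circ)=\varepsilon$ and $Q(M^\circ)=t(M)$. By \eqref{eq:Z0} we have $Z_0(M^\circ)=t(M)^2\varepsilon$. Since $k(M)=1$, we get $Z_\flat(M)=t(M)^2\varepsilon(u)=t(M)^2$.
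\end{proof}

\section{Relative theories for cubic twists}\label{sec:cubic}

\begin{theo}\label{thm:cubic}
Let $\eta\in I^3$ have degree $n+1$. Then there is an $\eta$-twisted theory $Z$ whose partition function on a closed connected manifold $M$ is nonzero exactly when $M$ is a rational homology sphere.
\end{theo}

For $\eta=0$ we take $Z_\flat$. So assume that $n$ is odd. Call a manifold with a field \emph{admissible} if all classes in $I$ vanish in its complex cohomology. This condition is unaffected by deformations and passes to submanifolds of codimension zero and to boundaries. We first construct a twisted theory of rank one on admissible manifolds only.

\begin{lema}\label{lem:line}
There are an even line $\ell(Y)$ for each admissible $Y$, and an isomorphism $\ell(W)\colon\ell(Y_0)\to\ell(Y_1)$ for each admissible bordism $W$, with the following properties. They respect disjoint unions and product cylinders, and they satisfy \eqref{eq:anomaly}. Moreover, $\ell(W)=\ell(W_2)\ell(W_1)$ whenever the composite $W$ is admissible.
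\end{lema}

\begin{proof}
By taking tensor products we may assume that $\eta=X_1X_2X_3$, with $X_k\in I$ homogeneous. On an admissible manifold the forms $X_k$ are exact. They have even degree, and their primitives have odd degree.

Let $Y$ be closed and admissible. For a closed form $\beta$ of degree $|X_1|-1$ on $Y$, put
\[
\tau_Y(\beta)=\int_Y\beta\wedge A_2\wedge X_3,\qquad\text{where }dA_2=X_2 .
\]
Changing $A_2$ by a closed form $\beta'$ changes this integral by $\int_Y\beta\wedge\beta'\wedge X_3$. That is zero, because $X_3$ is exact. So $\tau_Y$ is a well-defined linear functional. Let $\ell(Y)$ be the vector space spanned by symbols $[A]$, one for each form $A$ with $dA=X_1$, subject to the relations
\[
[A+\beta]=\e(\tau_Y(\beta))\,[A]\qquad\text{for $\beta$ closed.}
\]
The primitives form a torsor over the closed forms and $\tau_Y$ is additive, so $\ell(Y)$ is a line. There are canonical isomorphisms $\ell(Y\sqcup Y')\cong\ell(Y)\otimes\ell(Y')$.

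For an admissible bordism $W$, choose a primitive $A$ of $X_1$ on $W$ and define
\begin{equation}\label{eq:ell}
\ell(W)\big[A|_{Y_0}\big]=\e\Big(\int_WA\wedge X_2\wedge X_3\Big)\big[A|_{Y_1}\big].
\end{equation}
Let $\beta$ be a closed form on $W$ of the same degree as $A$, and let $A_2$ be a primitive of $X_2$ on $W$. Then $d(\beta\wedge A_2\wedge X_3)=-\beta\wedge X_2\wedge X_3$, so
\[
\int_W\beta\wedge X_2\wedge X_3=\tau_{Y_0}(\beta)-\tau_{Y_1}(\beta).
\]
Replacing $A$ by $A+\beta$ therefore multiplies both sides of \eqref{eq:ell} by $\e(\tau_{Y_0}(\beta))$. Thus $\ell(W)$ does not depend on $A$.

For an admissible composite, choose $A$ on the composite and restrict it to the pieces. This shows that $\ell$ preserves composition. For a product cylinder, choose $A$ pulled back from the boundary. The integral then vanishes, and $\ell$ gives the identity. Disjoint unions are clear.

It remains to consider a deformation. Given a primitive $A$ at time $0$, the form
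\[
\widetilde A=A+\int_0^s\iota_{\partial/\partial s}X_1\,ds
\]
is a primitive of $X_1$ on $[0,1]\times W$. Its restriction to $[0,1]\times\partial W$ is pulled back from $\partial W$. The same then holds for the $n$-form $\widetilde A\wedge X_2\wedge X_3$, so that restriction vanishes. By Stokes' theorem,
\[
\int_{[0,1]\times W}\eta=\int_{\{1\}\times W}\widetilde A\wedge X_2\wedge X_3-\int_{\{0\}\times W}\widetilde A\wedge X_2\wedge X_3 .
\]
The two primitives on the right agree on $\partial W$, and \eqref{eq:anomaly} follows.
\end{proof}

\begin{rema}
The third factor of $\eta$ is what makes $\tau_Y$ well defined. For $\eta=X_1X_2$, the integral $\int_Y\beta\wedge A_2$ does depend on $A_2$. The shifts of the two primitives then generate a Heisenberg group, and Lemma~\ref{lem:det} constrains its finite-dimensional representations.
\end{rema}

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
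On admissible manifolds and bordisms, set
\[
Z(Y)=Z_\flat(Y)\otimes\ell(Y),\qquad Z(W)=Z_\flat(W)\otimes\ell(W).
\]
On all others, set $Z(Y)=0$ and $Z(W)=0$. A disjoint union is admissible if and only if both summands are, so $Z$ is symmetric monoidal. It sends product cylinders to identities and satisfies \eqref{eq:anomaly}.

We must show that $Z(W)=Z(W_2)Z(W_1)$ for a composite $W\colon Y_0\to Y_1$. If $Y_0$ or $Y_1$ is not admissible, there is nothing to prove. If $W$ is admissible, then so are all its pieces, and we apply Lemma~\ref{lem:line}.

In the remaining case $\partial W$ is admissible and $W$ is not, so $Z(W)=0$. Some homogeneous rational characteristic class of positive degree is nonzero on $W$ and vanishes on $\partial W$. Its degree is even and $n$ is odd, so its degree is less than $n$. By Theorem~\ref{thm:flat}(2), we have $Z_\flat(W)=0$. If $W_1$ or $W_2$ is not admissible, then $Z(W_2)Z(W_1)=0$ by definition. If both are admissible, then
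\[
Z(W_2)Z(W_1)=Z_\flat(W)\otimes\ell(W_2)\ell(W_1)=0 .
\]

Finally, a rational homology sphere of odd dimension is admissible for every field. The statement about partition functions therefore follows from Theorem~\ref{thm:flat}(3).
\end{proof}

\begin{exam}
Take $n=5$, $G=U(1)$ and $\eta=\theta c_1^3$. Let $M$ be a rational homology $5$-sphere with a $U(1)$-connection, and let $A$ be any primitive of its first Chern form. Then
\[
Z(M)=|\Tors H^*(M;\Z)|^2\,\exp\Big(2\pi i\theta\int_MA\wedge dA\wedge dA\Big).
\]
So the anomaly is visible in the partition function, already on $S^5$. \exampleend
\end{exam}

\section{Rationality of the linear and quadratic terms}\label{sec:rational}

\begin{theo}\label{thm:rational}
If there is a nonzero $\eta$-twisted theory, then $\eta\in\mathcal R_\Q+I^3$.
\end{theo}

We may assume that $n=2q+1$ with $q\ge1$. A \emph{test bundle} is a bundle $E\to\Sigma$ as in Lemma~\ref{lem:det} whose fibre is connected, embeds in $\R^n$, and carries the trivial $G$-bundle. Under the hypothesis of the theorem, Lemmas~\ref{lem:nonzero} and~\ref{lem:det} give $\int_E\eta\in\Q$ for every test bundle.

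The fibre of a test bundle is stably parallelizable. So every class in $I$ restricts to zero on it, and hence has Serre filtration at least one in $H^*(E)$. The base is a surface, so $I^3$ vanishes on $E$. It remains to find enough test bundles to separate the monomials of length one and two in the generators $L_j$ and $z_k$.

\subsection{Bundles with nonzero Pontryagin classes}

We use two sources of such bundles. The first is surgery theory, applied as in \cite{HSS}. For a diffeomorphism $\varphi$ of $Y$, let $Y_\varphi\to S^1$ be its mapping torus, and let $s$ be the pullback of the generator of $H^1(S^1)$.

\begin{lema}\label{lem:surgery}
Let $Y=S^a\times S^b$, with $a,b\ge3$ odd. Let $y_1,y_2$ be classes in $\bigoplus_kH^{4k-1}(Y;\Q)$. After replacing them by positive multiples, there are diffeomorphisms $\varphi_1,\varphi_2$ of $Y$ which are homotopic to the identity, commute up to isotopy, and have total Hirzebruch classes $L(Y_{\varphi_k})=1+s\,y_k$.
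\end{lema}

\begin{proof}
Let $\mathcal S$ be the smooth structure set of $Y\times[0,1]$ relative to the boundary. It is a group under stacking. The manifold $Y\times[0,1]$ is simply connected and of odd dimension at least $7$. So the surgery exact sequence \cite[Chapter 10]{Wall} shows that the normal invariant
\[
\mathcal S\longrightarrow[\Sigma Y_+,G/O]
\]
is a surjective homomorphism. Here $G/O$ is the classifying space for normal invariants. The kernel is a quotient of the finite group $bP_{a+b+2}$.

The target is a finitely generated abelian group. Since $G/O\to BO$ is a rational equivalence, the Hirzebruch classes identify its rationalization with $\bigoplus_kH^{4k-1}(Y;\Q)$. In particular $\mathcal S$ is finitely generated with finite commutator subgroup, so its centre has finite index.

By the $h$-cobordism theorem, each element of $\mathcal S$ is the mapping cylinder of a diffeomorphism homotopic to the identity. By Cerf's theorem \cite{Cerf}, this defines a homomorphism $\mathcal S\to\pi_0\mathrm{Diff}(Y)$. The stable tangent bundle of the mapping torus is given, up to sign, by the normal invariant. Now choose elements of $\mathcal S$ which realize positive multiples of $y_1$ and $y_2$, and pass to powers which are central.
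\end{proof}

The second source is the following consequence of the work of Galatius and Randal-Williams. Write $BO(2q)\langle q\rangle$ for the $q$-connected cover of $BO(2q)$.

\begin{lema}\label{lem:GRW}
Let $(B,Y_0)$ be either
\[
\big(BO(2q)\langle q\rangle,\ S^{2q}\big),\quad q\ge1,\qquad\text{or}\qquad
\big(S^1\times BO(2q)\langle q\rangle,\ S^1\times S^{2q-1}\big),\quad q\ge2 .
\]
Let $k\in\{1,2\}$ and let $c\in H^{2q+k}(B;\Q)$ be nonzero. Then for some $g$ there are a smooth bundle $E$ with fibre $Y_0\mathbin\#g(S^q\times S^q)$ over a closed connected $k$-manifold, and a map $E\to B$ lifting the vertical tangent bundle, such that $\langle c,[E]\rangle\ne0$.
\end{lema}

\begin{proof}
The tangent bundle of $Y_0$ lifts to a $q$-connected map $Y_0\to B$. Consider the classifying spaces of bundles with this tangential structure and with fibre $Y_0\mathbin\#g(S^q\times S^q)$, trivialized along a disc. By \cite[Theorem 1.5]{GRW}, their colimit over $g$ has the homology of a component of $\Omega^\infty MTB$. This statement about the colimit includes the dimensions $2q=2$ and $2q=4$.

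The rational cohomology of such a component is the free graded-commutative algebra on $H^{>2q}(B;\Q)[-2q]$. The generator corresponding to $c$ pulls back to the fibre integral of $c$. So this fibre integral is nonzero on some homology class of degree $k$, for some finite $g$. Homology classes of degree one and two in a connected space are represented by closed connected manifolds.
\end{proof}

All the fibres in these two lemmas are connected sums of products of two spheres. Such manifolds embed as hypersurfaces in Euclidean space.

\subsection{Proof of rationality}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
Expand $\eta$ in monomials in the generators. We show in five steps that the coefficient of each monomial of length at most two is rational. In each step we give a test bundle on which the monomial in question is nonzero, while every other monomial either vanishes or has been treated in an earlier step. This suffices, since characteristic numbers are rational.

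The generators $z_k$ are dual to a basis of $\pi_*(BG)\otimes\Q$. So for each generator $z$, of degree $d$, we can choose a map $\gamma_z\colon S^d\to BG$ which is nonzero on $z$ and zero on all the other generators.

\emph{Step 1: the monomials $z$.} Here $z$ has degree $n+1$. Take $E=S^{n-1}\times S^2\to S^2$. Pull back $\gamma_z$ along the collapse map $E\to S^{n+1}$. The only nonzero monomial is $z$.

\emph{Step 2: the monomials $zz'$.} Let $d$ and $d'$ be the degrees of $z$ and $z'$; we allow $z=z'$. The Whitehead product of $\gamma_z$ and $\gamma_{z'}$ lies in $\pi_n(BG)$, which is finite because $n$ is odd. After replacing $\gamma_z$ by a multiple, the two maps therefore extend to $S^d\times S^{d'}$. Pull this extension back along the product of the collapse maps to
\[
E=(S^{d-1}\times S^1)\times(S^{d'-1}\times S^1)\longrightarrow S^1\times S^1 .
\]
This is a test bundle with parallelizable total space. The monomial $zz'$ is nonzero on it, and all other monomials of length two vanish.

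\emph{Step 3: the monomials $L_iL_j$.} Take $Y=S^{4i-1}\times S^{4j-1}$, and let $y_1,y_2$ be the classes of the two factors. The diffeomorphisms of Lemma~\ref{lem:surgery} are the monodromies of a bundle $E$ over the $2$-torus $\Sigma$. Give $E$ the trivial $G$-bundle.

For $0<k<i+j$, the only term of total degree $4k$ on the second page of the Serre spectral sequence is $H^1(\Sigma;H^{4k-1}(Y))$. So $L_k(E)$ is determined by its restrictions to the two mapping tori. Let $s_1,s_2$ be the standard basis of $H^1(\Sigma)$. In this range of degrees, the total Hirzebruch class of $E$ is then $1+s_1y_1+s_2y_2$, up to positive multiples of the $y_k$. Hence $L_iL_j$ is nonzero on $E$, also when $i=j$, and all other monomials of length two vanish. The monomial $L_{i+j}$ evaluates to the signature of $E$. This is zero by \cite{CHS}, because the monodromy acts trivially on cohomology.

\emph{Step 4: the monomials $L_jz$.} Let $d$ be the degree of $z$, so that $n=4j+d-1$. We first find a mapping torus $Y_\varphi$, with $Y$ a connected hypersurface in $\R^n$, and a map $y\colon Y_\varphi\to S^{d-1}$ such that
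\[
\big\langle L_j\cup y^*[S^{d-1}],[Y_\varphi]\big\rangle\ne0 .
\]

If $d\ge4$, apply Lemma~\ref{lem:surgery} to $Y=S^{d-1}\times S^{4j-1}$ and the class of the second factor. Since $\varphi$ is homotopic to the identity, the projection to $S^{d-1}$ extends over $Y_\varphi$.

If $d=2$, then $q=2j$. Apply the second case of Lemma~\ref{lem:GRW}, with $k=1$ and $c=[S^1]\times L_j$. For $q\ge2$, the rational cohomology of $BO(2q)\langle q\rangle$ is polynomial on the Euler class and the $p_i$ with $q/4<i<q$. The coefficient of $p_j$ in $L_j$ is nonzero, so $c\ne0$.

In both cases set $E=Y_\varphi\times S^1$, a bundle over the $2$-torus with fibre $Y$. Give it the $G$-bundle classified by
\[
Y_\varphi\times S^1\xrightarrow{\ y\times\id\ }S^{d-1}\times S^1\longrightarrow S^d\xrightarrow{\ \gamma_z\ }BG .
\]
This bundle is trivial on a fibre, and $L_jz$ is nonzero on $E$. Monomials in the classes $L_i$ alone vanish, since they are pulled back from the $n$-manifold $Y_\varphi$. Monomials which involve another $z_k$, or $z^2$, vanish since they vanish on $S^d$. So $L_jz$ is the only nonzero monomial.

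\emph{Step 5: the monomial $L_m$.} Here $4m=n+1$, so $q=2m-1$. The class $L_m$ is nonzero on $BO(2q)\langle q\rangle$. For $m\geq2$ this follows as in Step 4. For $m=1$ it is one third of the square of the Euler class of $BSO(2)$. The first case of Lemma~\ref{lem:GRW}, with $k=2$, gives a bundle over a surface on which $L_m$ is nonzero. With the trivial $G$-bundle it is a test bundle. All other monomials of length at most two have already been treated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $T_{N\eta}$ admits a nonzero relative theory. Then $N\eta\in\mathcal R_\Q+I^3$ by Theorem~\ref{thm:rational}, and the same follows for $\eta$.

Conversely, let $\eta=\eta_0+\eta_1$, with $\eta_0$ rational and $\eta_1\in I^3$. Choose $N\geq1$ such that $N\eta_0$ lifts to integral cohomology. Tensor the theory of Example~\ref{ex:CS} for $N\eta_0$ with the theory of Theorem~\ref{thm:cubic} for $N\eta_1$. The result is a nonzero $N\eta$-twisted theory. The last assertion of the theorem is contained in Theorem~\ref{thm:cubic}.
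\end{proof}

\section{The role of the torus}\label{sec:torus}

In the theories of Theorem~\ref{thm:cubic}, every nonempty state space has superdimension zero. We end by showing that some such cancellation is necessary, at least for twists without gravitational terms.

\begin{prop}\label{prop:torus}
Let $\eta\in H^{n+1}(BG;\C)$. Let $Z$ be an $\eta$-twisted theory whose partition function on the $n$-torus, with trivial $G$-bundle, is nonzero. Then $\eta$ is rational. In particular, this holds if $Z$ is nonzero and its state spaces are purely even.
\end{prop}

\begin{proof}
Write $n+1=2m$ with $m\ge2$. The class $\eta$ is an invariant polynomial on the Lie algebra of a maximal torus, and it is rational if its value on every cocharacter is rational. Pulling back along a cocharacter, we may assume that $G=U(1)$ and $\eta=\theta c_1^m$.

Bending product cylinders shows that the partition function of a mapping torus is the supertrace of the corresponding operator. By \eqref{eq:anomaly}, the vanishing of a partition function depends only on the manifold and its bundle.

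We claim that for each $0\le l\le m-2$ there is a line bundle on $T^n=(T^2)^l\times T^{n-2l}$ with nonzero partition function, which is an external product of bundles of nonzero degree on the first $l$ factors. For $l=0$ this is the hypothesis. Given such a bundle, write $T^n=Y\times S^1$ with $Y=(T^2)^l\times T^{n-2l-1}$. Then $Z(Y)$ has nonzero superdimension.

Suppose that $l<m-2$. Let $U$ be the invertible operator on $Z(Y)$ given by the mapping cylinder of the gauge transformation which winds once around the last circle of $Y$. The sequence $\str(U^N)$ satisfies a linear recurrence with nonzero constant term. It is nonzero at $N=0$, and hence at some $N\ge1$. The mapping torus of the $N$-th power carries a bundle of degree $\pm N$ on one further $2$-torus. This proves the claim by induction.

For $l=m-2$ we obtain $Y=(T^2)^{m-2}\times T^2$ with $Z(Y)\ne0$. Let $y_1,y_2$ be a basis of $H^1$ of its last factor, and let $s_1,s_2$ be a basis of $H^1$ of a further torus $\Sigma$. On $E=Y\times\Sigma$, take the line bundle with first Chern class $c_1(Y)+s_1y_1+s_2y_2$. Then $\int_Ec_1^m$ is a nonzero integer, and Lemma~\ref{lem:det} gives $\theta\in\Q$.

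If $Z$ is nonzero with even state spaces, then $Z(T^{n-1})\ne0$ by Lemma~\ref{lem:nonzero}. The partition function of $T^n$ is its dimension, which is positive.
\end{proof}

\begin{thebibliography}{CHS57}

\bibitem[AM88]{AM} G.~Anderson and G.~Moore, \textit{Rationality in conformal field theory}, Comm. Math. Phys. 117 (1988), 441--450.

\bibitem[Cer70]{Cerf} J.~Cerf, \textit{La stratification naturelle des espaces de fonctions diff\'erentiables r\'eelles et le th\'eor\`eme de la pseudo-isotopie}, Publ. Math. IH\'ES 39 (1970), 5--173.

\bibitem[CFT24]{CFT} C.~C\'ordova, D.~S.~Freed and C.~Teleman, \textit{Gapped theories have torsion anomalies}, arXiv:2408.15148.

\bibitem[CHS57]{CHS} S.~S.~Chern, F.~Hirzebruch and J.-P.~Serre, \textit{On the index of a fibered manifold}, Proc. Amer. Math. Soc. 8 (1957), 587--596.

\bibitem[CO19]{CO} C.~C\'ordova and K.~Ohmori, \textit{Anomaly obstructions to symmetry preserving gapped phases}, arXiv:1910.04962.

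\bibitem[Don99]{Don} S.~K.~Donaldson, \textit{Topological field theories and formulae of Casson and Meng--Taubes}, Geom. Topol. Monogr. 2 (1999), 87--102.

\bibitem[DYY25]{DYY} A.~Debray, W.~Ye and M.~Yu, \textit{How to build anomalous (3+1)-dimensional topological quantum field theories}, arXiv:2510.24834.

\bibitem[FN92]{FN} C.~Frohman and A.~Nicas, \textit{The Alexander polynomial via topological quantum field theory}, in: Differential geometry, global analysis, and topology, CMS Conf. Proc. 12, Amer. Math. Soc., 1992, 27--40.

\bibitem[FQ93]{FQ} D.~S.~Freed and F.~Quinn, \textit{Chern--Simons theory with finite gauge group}, Comm. Math. Phys. 156 (1993), 435--472.

\bibitem[Fre02]{Fre} D.~S.~Freed, \textit{Classical Chern--Simons theory, Part 2}, Houston J. Math. 28 (2002), 293--310.

\bibitem[FT14]{FT14} D.~S.~Freed and C.~Teleman, \textit{Relative quantum field theory}, Comm. Math. Phys. 326 (2014), 459--476.

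\bibitem[FT21]{FT21} D.~S.~Freed and C.~Teleman, \textit{Gapped boundary theories in three dimensions}, Comm. Math. Phys. 388 (2021), 845--892.

\bibitem[GaRW17]{GRW} S.~Galatius and O.~Randal-Williams, \textit{Homological stability for moduli spaces of high dimensional manifolds. II}, Ann. of Math. 186 (2017), 127--204.

\bibitem[GrRW26]{GR} B.~Gripaios and O.~Randal-Williams, \textit{TQFTs do not detect the Milnor sphere}, arXiv:2601.20828.

\bibitem[HS05]{HS} M.~J.~Hopkins and I.~M.~Singer, \textit{Quadratic functions in geometry, topology, and M-theory}, J. Differential Geom. 70 (2005), 329--452.

\bibitem[HSS14]{HSS} B.~Hanke, T.~Schick and W.~Steimle, \textit{The space of metrics of positive scalar curvature}, Publ. Math. IH\'ES 120 (2014), 335--367.

\bibitem[JFS17]{JFS} T.~Johnson-Freyd and C.~Scheimbauer, \textit{(Op)lax natural transformations, twisted quantum field theories, and ``even higher'' Morita categories}, Adv. Math. 307 (2017), 147--223.

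\bibitem[Ker03]{Ker} T.~Kerler, \textit{Homology TQFT's and the Alexander--Reidemeister invariant of 3-manifolds via Hopf algebras and skein theory}, Canad. J. Math. 55 (2003), 766--821.

\bibitem[RW97]{RW} L.~Rozansky and E.~Witten, \textit{Hyper-K\"ahler geometry and invariants of three-manifolds}, Selecta Math. 3 (1997), 401--458.

\bibitem[SS23]{SS} C.~Scheimbauer and T.~Stempfhuber, \textit{Relative field theories via relative dualizability}, arXiv preprint, December 2023.

\bibitem[ST11]{ST} S.~Stolz and P.~Teichner, \textit{Supersymmetric field theories and generalized cohomology}, Proc. Sympos. Pure Math. 83, Amer. Math. Soc., 2011, 279--340.

\bibitem[Vaf88]{Vafa} C.~Vafa, \textit{Toward classification of conformal theories}, Phys. Lett. B 206 (1988), 421--426.

\bibitem[Wal99]{Wall} C.~T.~C.~Wall, \textit{Surgery on compact manifolds}, second edition, Math. Surveys Monogr. 69, Amer. Math. Soc., 1999.

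\end{thebibliography}

\end{document}
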